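\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{xmpl}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\title{On state transfer in 2-circulants: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of \'Arnad\'ottir and Godsil that determines which Cayley graphs of an abelian group with a cyclic Sylow-2-subgroup have perfect state transfer. The proof, which also covers Ba\v si\'c's theorem on circulants, rests on one formula for the eigenvalues and one parity argument.
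\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The study of state transfer began with the work of Bose in 2003 \cite{bose} and of Christandl et al.\ in 2004 \cite{christandl} on networks of spins. A graph with adjacency matrix $A$ carries a quantum walk, whose \textit{transition matrix} at time $t$ is $U(t)=e^{itA}$. The graph has \textit{perfect state transfer} between two distinct vertices $g$ and $h$ at time $t$ when $|U(t)_{g,h}|=1$.

Much of the work on this subject concerns Cayley graphs. In 2007, Saxena, Severini and Shparlinski \cite{saxena} found necessary conditions for a circulant to have perfect state transfer, and in 2013 Ba\v si\'c \cite{basic} completed the classification of such circulants by an analysis of Ramanujan sums. In 2022, \'Arnad\'ottir and Godsil \cite[Theorem 9.1]{AG} extended his result to \textit{$2$-circulants}, the Cayley graphs of abelian groups whose Sylow-2-subgroup is cyclic. The purpose of this paper is to give a simpler proof of their theorem, which reads as follows.

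\begin{thm*}[Theorem \ref{thm:final}]
Let $X=X(G,\cC)$ be a $2$-circulant, where $|G|=2^dm$ and $m$ is odd. For $d=0$, perfect state transfer never occurs, and for $d=1$ it occurs exactly when $X$ is a perfect matching. For $d\geq2$, write $a$ for the element of order two, $\pm b$ for the elements of order four, and $\cC_k$ for the set of elements of $\cC$ whose order is an odd multiple of $2^k$. In this case perfect state transfer occurs exactly when
\begin{enumerate}[label=(\alph*)]
\item $\cC$ is power-closed,
\item $\cC$ contains precisely one of $a$ and $b$,
\item $\cC_0=4(\cC_2\setminus\{\pm b\})$, and
\item $\cC_1\setminus\{a\}=2(\cC_2\setminus\{\pm b\})$.
\end{enumerate}
\end{thm*}

The argument in \cite{AG}, which is the only earlier proof of the full theorem that we know, has to find the time of transfer before it can find $\cC$. It obtains a parity lemma from the self-duality of an association scheme, settles the case $d=1$ for signed graphs, and descends to that case by repeated use of a theorem of Coutinho and Godsil on graph products \cite{CG}. This shows that the time is $\pi/2$. The problem is then reduced to $d=2$ and finished by cases.

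We avoid the scheme, the signed graphs, the products and both reductions. Expanding $\cC$ along the chain of $2$-subgroups of $G$ shows that the eigenvalues are the partial sums of expressions $n_0+2n_1+4n_2+\cdots$ with integers $n_k$. We leave the time unknown and apply a parity lemma to the first two partial sums. This yields (b), (c) and (d) together, and the converse is the same formula read modulo four. The argument is the same for every $d\geq1$, and the time $\pi/2$ comes out as a corollary.

The ingredients have precedents. Lemmas \ref{lem:pst} and \ref{lem:BM} are known, and we include their short proofs. Lemma \ref{lem:parity} takes the place of \cite[Lemma 5.1]{AG}. Its method, Fourier inversion modulo two on the odd part of the group, was used by Tan, Feng and Cao for the case $d=1$ \cite[Theorem 3.5]{TFC}, and Jiang, Liu and Wang have recently used a similar inversion for oriented graphs \cite[Lemma 3.5 and Theorem 4.1]{JLW}. The sets $\cD_k$ below come from \cite[Theorem 6.3]{AG}. Replacing sets of generators by subgroups is the idea behind the classical divisor formula for Ramanujan sums, which Song uses for oriented circulants \cite{song}. Our contribution is the direct route from these ideas to the whole theorem, given in Lemma \ref{lem:evals} and Theorem \ref{thm:core}.

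\section{Preliminaries}

All groups are finite, abelian and written additively. For $\cD\subseteq G$ and $j\in\Z$ we put $j\cD=\{jg:g\in\cD\}$. We call $\cD$ \textit{power-closed} if it contains all generators of $\langle g\rangle$ whenever it contains $g$. The indicator function of $\cD$ is $\one_{\cD}$, and $\delta=\one_{\{0\}}$.

Suppose that $\cC=-\cC$ and, as in the theorem of \cite{AG}, that $0\notin\cC$. The \textit{Cayley graph}, or \textit{translation graph}, $X(G,\cC)$ has vertex set $G$, with $g$ adjacent to $h$ when $h-g\in\cC$. It need not be connected.

For a character $\chi$ of $G$ and a function $f$ on $G$, write
\[\chi(f)=\sum_{g\in G}f(g)\chi(g),\]
and abbreviate $\chi(\one_{\cD})$ to $\chi(\cD)$. The characters form an orthogonal basis of eigenvectors of $X(G,\cC)$, the eigenvalue of $\chi$ being $\chi(\cC)$. By the orthogonality relations, we have the inversion formula
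\begin{equation}\label{eq:inv}
|G|\,f(g)=\sum_\chi\chi(f)\overline{\chi(g)},
\end{equation}
and for a subgroup $K$ the sum $\chi(K)$ is $|K|$ if $K\leq\ker\chi$ and zero otherwise.

We use two textbook facts about roots of unity. First, an integer combination of roots of unity is an algebraic integer, and so it is an integer if it is rational. Second, if $\zeta$ is a primitive $n$-th root of unity, the automorphisms of $\Q(\zeta)$ are the maps $\sigma_j:\zeta\mapsto\zeta^j$ with $j$ coprime to $n$, and their common fixed field is $\Q$.

Here is the parity lemma.

\begin{lem}\label{lem:parity}
Let $H$ have odd order $m$, and let $f:H\to\Q$ be such that $\psi(f)$ is an odd integer for every character $\psi$ of $H$. Then $mf(0)$ is an odd integer, and $mf(h)$ is an even integer for every $h\neq0$.
\end{lem}
\begin{proof}
Since $\psi(\delta)=1$, applying \eqref{eq:inv} to $(f-\delta)/2$ gives
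\[\frac{mf(h)-m\delta(h)}2=\sum_\psi\frac{\psi(f)-1}2\,\overline{\psi(h)}.\]
The left side is rational and the right side is an integer combination of roots of unity. Hence $mf(h)\in m\delta(h)+2\Z$.
\end{proof}

\section{Integral translation graphs}

This section proves the two standard facts that confine perfect state transfer to power-closed connection sets. For the first we follow \cite[Lemmas 2.1 and 2.2]{TFC}.

\begin{lem}\label{lem:pst}
Let $g,h\in G$ be distinct and put $c=g-h$. Then $X(G,\cC)$ has perfect state transfer between $g$ and $h$ at time $\pi s$ if and only if
\begin{equation}\label{eq:pst}
e^{i\pi s(|\cC|-\chi(\cC))}=\chi(c)\quad\text{for every character $\chi$ of $G$.}
\end{equation}
When this happens, $c$ has order two, $s$ is rational, and every $\chi(\cC)$ is an integer.
\end{lem}
\begin{proof}
Diagonalizing $A$ by the characters, we get
\[U(\pi s)_{g,h}=\frac1{|G|}\sum_\chi e^{i\pi s\chi(\cC)}\chi(c).\]
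An average of numbers on the unit circle has modulus one exactly when the numbers coincide. The trivial character contributes $e^{i\pi s|\cC|}$, so this is condition \eqref{eq:pst}.

Assume \eqref{eq:pst}. As $\cC=-\cC$, its left side is the same for $\chi$ and $\overline\chi$. Thus $\chi(c)=\pm1$ for all $\chi$, so $2c=0$ and the numbers $s(|\cC|-\chi(\cC))$ are integers. Their sum is $s|\cC||G|$, because $\sum_\chi\chi(\cC)=0$ by \eqref{eq:inv}. Neither $s$ nor $|\cC|$ is zero, since $U(\pi s)\neq I$. Therefore $s$ is rational, and then each $\chi(\cC)$ is rational and hence an integer.
\end{proof}

The second is due to Bridges and Mena.

\begin{lem}[\cite{BM}]\label{lem:BM}
A subset $\cD$ of $G$ is power-closed if and only if $\chi(\cD)$ is an integer for every character $\chi$ of $G$.
\end{lem}
\begin{proof}
Let $j$ range over the integers coprime to $n=|G|$. The generators of $\langle g\rangle$ are the elements $jg$, since each unit modulo the order of $g$ lifts to a unit modulo $n$. So $\cD$ is power-closed if and only if $j\cD=\cD$ for all $j$. By \eqref{eq:inv}, this is equivalent to $\chi(j\cD)=\chi(\cD)$ for all $j$ and $\chi$. Since $\chi(j\cD)=\sigma_j(\chi(\cD))$, the last condition says that every $\chi(\cD)$ is rational, that is, an integer.
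\end{proof}

\section{Eigenvalues of 2-circulants}\label{sec:evals}

In this section we find the spectrum of a $2$-circulant $X=X(G,\cC)$ whose connection set is power-closed. Write $G=S\oplus H$, where $S$ is cyclic of order $2^d$ with $d\geq1$ and $H$ has odd order $m$. The subgroups of $S$ form a chain
\[\{0\}=S_0<S_1<\dots<S_d=S,\qquad |S_k|=2^k,\]
and $S_1=\{0,a\}$, where $a$ is the only element of order two in $G$.

For $x\in S$ and $h\in H$ we have $\langle x+h\rangle=\langle x\rangle\oplus\langle h\rangle$, as the orders of $x$ and $h$ are coprime. Whether $x+h$ lies in $\cC$ therefore depends only on $\langle x\rangle$ and $\langle h\rangle$. In other words, there are power-closed sets $\cD_0,\dots,\cD_d\subseteq H$ such that $\cC$ is the union of the sets
\[\cC_k=\{x+h:\langle x\rangle=S_k,\ h\in\cD_k\}.\]
The key step is to pass from these sets to their successive differences. Put $\cD_{d+1}=\emptyset$ and define $f_k:H\to\{0,\pm1\}$ by
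\[f_k=\one_{\cD_k}-\one_{\cD_{k+1}}\qquad(0\leq k\leq d).\]
For each character $\psi$ of $H$, the numbers $\psi(f_k)$ are integers by Lemma \ref{lem:BM}.

Say that a character $\chi$ of $G$ has \textit{type} $(r,\psi)$ if $S\cap\ker\chi=S_r$ and $\chi$ restricts to $\psi$ on $H$. Every pair $(r,\psi)$ with $0\leq r\leq d$ occurs, because the cyclic group $S/S_r$ has a faithful character.

\begin{lem}\label{lem:evals}
If $\chi$ has type $(r,\psi)$, then $\chi(\cC)$ is equal to
\[\theta_r(\psi):=\psi(f_0)+2\psi(f_1)+\dots+2^r\psi(f_r).\]
\end{lem}
\begin{proof}
If $x$ generates $S_j$ and $h\in H$, then
\[\one_{\cC}(x+h)=\one_{\cD_j}(h)=\sum_{k=j}^df_k(h)=\sum_{k=0}^d\one_{S_k}(x)f_k(h).\]
Multiplying by $\chi(x)\psi(h)$ and summing over $x$ and $h$ gives $\chi(\cC)=\sum_k\chi(S_k)\psi(f_k)$. Here $\chi(S_k)$ is $2^k$ for $k\leq r$ and zero for $k>r$.
\end{proof}

\section{Perfect state transfer on 2-circulants}

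We now show that perfect state transfer is decided by $f_0$ and $f_1$ alone. The notation is that of Section \ref{sec:evals}.

\begin{thm}\label{thm:core}
Let $d\geq1$ and let $\cC$ be power-closed. Then $X$ has perfect state transfer if and only if
\begin{equation}\label{eq:core}
f_1(0)\neq0\qquad\text{and}\qquad f_0(h)=f_1(h)=0\ \text{ for all }h\in H\setminus\{0\}.
\end{equation}
\end{thm}
\begin{proof}
A character of type $(r,\psi)$ sends $a$ to $-1$ if $r=0$ and to $1$ otherwise. So by Lemmas \ref{lem:pst} and \ref{lem:evals}, there is perfect state transfer at time $\pi s$ if and only if, for all $\psi$,
\begin{equation}\label{eq:parity}
s\bigl(|\cC|-\theta_r(\psi)\bigr)\text{ is }
\begin{cases}
\text{an odd integer}&\text{for }r=0,\\
\text{an even integer}&\text{for }1\leq r\leq d.
\end{cases}
\end{equation}

Suppose that \eqref{eq:parity} holds. Taking $r=0$, and then subtracting the case $r=1$ from it, we see that
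\begin{equation}\label{eq:odd}
s\bigl(|\cC|-\psi(f_0)\bigr)\quad\text{and}\quad2s\,\psi(f_1)\quad\text{are odd integers for all $\psi$.}
\end{equation}
Since $s$ is rational by Lemma \ref{lem:pst}, we may apply Lemma \ref{lem:parity} to the functions $s(|\cC|\delta-f_0)$ and $2sf_1$. Put $q=2ms$. Evaluating the second function at $0$ shows that $qf_1(0)$ is an odd integer. Hence $f_1(0)=\pm1$ and $q$ is an odd integer. Evaluating both functions at $h\neq0$ shows that $qf_0(h)/2$ and $qf_1(h)$ are even integers. So $f_0(h)$ and $f_1(h)$ are even, and as they lie in $\{0,\pm1\}$, they are zero.

Conversely, \eqref{eq:core} gives $\psi(f_0)=f_0(0)$ and $\psi(f_1)=\pm1$ for all $\psi$. Since every $\psi(f_k)$ is an integer,
\begin{equation}\label{eq:mod4}
\theta_0(\psi)=f_0(0)\qquad\text{and}\qquad\theta_r(\psi)\equiv f_0(0)+2\pmod4\quad\text{for }r\geq1.
\end{equation}
The trivial character has $r=d\geq1$, so $|\cC|\equiv f_0(0)+2\pmod 4$ as well. Thus \eqref{eq:parity} holds whenever $2s$ is an odd integer.
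\end{proof}

The proof also gives the time of transfer and the shape of the spectrum; compare \cite[Theorem 7.2 and Corollary 8.4]{AG}. Neither is needed for the main theorem.

\begin{cor}
If a $2$-circulant has perfect state transfer, it does so exactly at the odd multiples of $\pi/2$. Moreover, let $\lambda=-1$ if $a\in\cC$ and $\lambda=0$ otherwise. Then $\lambda$ is an eigenvalue of multiplicity $|G|/2$, and all other eigenvalues are congruent to $\lambda+2$ modulo four.
\end{cor}
\begin{proof}
By Lemmas \ref{lem:pst} and \ref{lem:BM}, Theorem \ref{thm:core} applies. As $\psi(f_1)=\pm1$, statement \eqref{eq:odd} forces $2s$ to be odd, and we saw that every such $s$ works. The rest is \eqref{eq:mod4}, since $\lambda=f_0(0)$ and exactly half of the characters send $a$ to $-1$.
\end{proof}

The theorem of \'Arnad\'ottir and Godsil is condition \eqref{eq:core} rewritten in terms of $\cC$.

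\begin{thm}\label{thm:final}
Let $X=X(G,\cC)$ be a $2$-circulant, where $|G|=2^dm$ and $m$ is odd. For $d=0$, perfect state transfer never occurs, and for $d=1$ it occurs exactly when $X$ is a perfect matching. For $d\geq2$, write $a$ for the element of order two, $\pm b$ for the elements of order four, and $\cC_k$ for the set of elements of $\cC$ whose order is an odd multiple of $2^k$. In this case perfect state transfer occurs exactly when
\begin{enumerate}[label=(\alph*)]
\item $\cC$ is power-closed,
\item $\cC$ contains precisely one of $a$ and $b$,
\item $\cC_0=4(\cC_2\setminus\{\pm b\})$, and
\item $\cC_1\setminus\{a\}=2(\cC_2\setminus\{\pm b\})$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemmas \ref{lem:pst} and \ref{lem:BM}, perfect state transfer requires that $d\geq1$ and that $\cC$ is power-closed. A perfect matching has $\cC=\{a\}$, which is also power-closed. So we may assume the hypotheses of Theorem \ref{thm:core}. Put $\cD=\cD_2\setminus\{0\}$. Since $0\notin\cD_0$, condition \eqref{eq:core} says that
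\begin{equation}\label{eq:sets}
0\text{ lies in precisely one of }\cD_1\text{ and }\cD_2,\qquad\cD_0=\cD,\qquad\cD_1\setminus\{0\}=\cD.
\end{equation}

If $d=1$, then $\cD_2=\emptyset$, and \eqref{eq:sets} means that $\cD_0=\emptyset$ and $\cD_1=\{0\}$, that is, $\cC=\{a\}$.

If $d\geq2$, then $\cC_0=\cD_0$, $\cC_1=a+\cD_1$ and $\cC_2=\{\pm b\}+\cD_2$. Also $2\cD=\cD$, because $\cD$ is power-closed and $H$ has odd order. Hence
\[4(\cC_2\setminus\{\pm b\})=\cD\qquad\text{and}\qquad2(\cC_2\setminus\{\pm b\})=a+\cD,\]
and the three conditions in \eqref{eq:sets} are (b), (c) and (d), in that order.
\end{proof}

\begin{xmpl}
Take $S=\Z_8$ and $H=\Z_3\oplus\Z_3$, and let $\cD=\{\pm(1,0),\pm(0,1)\}$. The choice
\[\cD_0=\cD_2=\cD,\qquad\cD_1=\cD\cup\{0\},\qquad\cD_3=\{0\}\]
defines a graph of degree $21$ on $72$ vertices. Here $f_0=-\delta$ and $f_1=\delta$, so there is perfect state transfer. Since $f_2=\one_{\cD}-\delta$ and $f_3=\delta$, the eigenvalues for $r=0,1,2,3$ are
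\[-1,\qquad1,\qquad4\psi(\cD)-3,\qquad4\psi(\cD)+5,\]
where $\psi(\cD)\in\{4,1,-2\}$.
\end{xmpl}

\section{Further work}

The hypothesis on the Sylow-2-subgroup entered only through the fact that its subgroups form a chain. Lemmas \ref{lem:parity}, \ref{lem:pst} and \ref{lem:BM} do not depend on it, so the part to replace in a more general setting is Lemma \ref{lem:evals}. We close with two questions, the second of which concerns a problem posed in \cite{AG}.

\begin{itemize}
\item Does an expansion over subgroups give an equally explicit list of connection sets when the Sylow-2-subgroup is $\Z_2\oplus\Z_{2^d}$?
\item Is there an analogue of Lemma \ref{lem:evals} for conjugacy-closed connection sets in non-abelian groups with a cyclic Sylow-2-subgroup?
\end{itemize}

\begin{thebibliography}{10}

\bibitem{AG}
A.~S. \'Arnad\'ottir and C.~Godsil, \emph{On state transfer in Cayley graphs for abelian groups}, arXiv:2204.09802 (2022).

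\bibitem{basic}
M.~Ba\v si\'c, \emph{Characterization of quantum circulant networks having perfect state transfer}, Quantum Inf. Process. \textbf{12} (2013), 345--364.

\bibitem{bose}
S.~Bose, \emph{Quantum communication through an unmodulated spin chain}, Phys. Rev. Lett. \textbf{91} (2003), 207901.

\bibitem{BM}
W.~G. Bridges and R.~A. Mena, \emph{Rational $G$-matrices with rational eigenvalues}, J. Combin. Theory Ser. A \textbf{32} (1982), 264--280.

\bibitem{christandl}
M.~Christandl, N.~Datta, A.~Ekert and A.~J. Landahl, \emph{Perfect state transfer in quantum spin networks}, Phys. Rev. Lett. \textbf{92} (2004), 187902.

\bibitem{CG}
G.~Coutinho and C.~Godsil, \emph{Perfect state transfer in products and covers of graphs}, Linear Multilinear Algebra \textbf{64} (2016), 235--246.

\bibitem{JLW}
M.~Jiang, X.~Liu and J.~Wang, \emph{Perfect state transfer in oriented abelian Cayley graphs}, arXiv:2612.14991 (2026).

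\bibitem{saxena}
N.~Saxena, S.~Severini and I.~E. Shparlinski, \emph{Parameters of integral circulant graphs and periodic quantum dynamics}, Int. J. Quantum Inf. \textbf{5} (2007), 417--430.

\bibitem{song}
X.~Song, \emph{Perfect state transfer on oriented circulant graphs: a complete classification}, arXiv:2608.11992 (2026).

\bibitem{TFC}
Y.~Tan, K.~Feng and X.~Cao, \emph{Perfect state transfer on abelian Cayley graphs}, Linear Algebra Appl. \textbf{563} (2019), 331--352. Numbering as in arXiv:1712.09260.

\end{thebibliography}

\end{document}
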